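\documentclass[11pt,a4paper]{article}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[english]{babel}
\usepackage{geometry}
\usepackage{enumitem}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage[colorlinks=false]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\bg}{\mathbf{g}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\bN}{\mathbf{N}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ga}{\bm{\gamma}}
\newcommand{\bze}{\bm{\zeta}}
\newcommand{\tbze}{\bm{\tilde{\zeta}}}
\newcommand{\zi}{\zeta^{(i)}}
\newcommand{\tzi}{\tilde{\zeta}^{(i)}}
\newcommand{\phii}{\phi^{(i)}}
\DeclareMathOperator{\Ker}{Ker}
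\DeclareMathOperator{\rk}{rk}

\title{A short proof of the existence and uniqueness of critical tiltings for multitype Bienaymé--Galton--Watson trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We consider multitype Bienaymé--Galton--Watson trees conditioned on linear combinations of their numbers of vertices of each type. A theorem of Thévenin states that, under regularity assumptions, the offspring distribution can be replaced by a critical one without changing the conditioned trees, and that this can be done in only one way for an irreducible distribution and a single linear constraint. We give a short and elementary proof of both assertions. Existence comes from an extremal point of a compact set, and uniqueness from a comparison of finite trees of equal size.
\end{abstract}

\section{Introduction}

A multitype Bienaymé--Galton--Watson (BGW) tree is the family tree of a population in which each individual carries one of $K$ types and reproduces independently, with a law prescribed by its type. Large BGW trees are best understood at criticality. For $K=1$, their local and scaling limits go back to Kesten \cite{Kes86} and Aldous \cite{Ald93}. For $K \geq 2$, we refer to Stephenson \cite{Ste18} for local limits, and to Miermont \cite{Mie08} and Addario-Berry, Beltran, Stufler and Thévenin \cite{ABST25} for scaling limits.

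To apply these results to a noncritical tree, one looks for a critical offspring distribution giving the same conditioned trees. With one type, it is found by exponential tilting, see Janson \cite[Section 4]{Jan12}. Thévenin \cite{The23} obtained the multitype counterpart, which is Theorem \ref{thm:main} below.

The aim of this note is to prove that theorem, in full, by simpler means. Apart from compactness and first-order Taylor expansions, the only result we use is the Perron--Frobenius theorem.

\paragraph{General notation}
We write $\N=\{0,1,\ldots\}$, $\N^*=\N\setminus\{0\}$ and $[K]=\{1,\ldots,K\}$. In $\R^K$, the scalar product is $\langle\cdot,\cdot\rangle$, inequalities are read coordinate by coordinate, and $\one=(1,\ldots,1)$. The spectral radius of a matrix $M$ is $\rho(M)$.

\section{Background on trees}
\label{sec:trees}

\subsection{Plane trees}

A $K$-type plane tree $T$ is a rooted tree in which each vertex $u$ has a type $e(u)\in[K]$ and a finite ordered list of children. The types of these children form a word $w_u$ in $\cW_K:=\bigcup_{n\geq0}[K]^n$, and $u$ is a leaf when $w_u$ is the empty word $\emptyset$. If $T$ is finite, $\bN(T)\in\N^K$ is the column vector counting its vertices of each type.

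Given a word $w$, let $|w|$ be its length and $w^{(j)}$ the number of its letters equal to $j$. For $\bb,\bx\in\R^K$ we abbreviate
\[
\bb^w:=\prod_{j\in[K]} b_j^{w^{(j)}},\qquad \langle\bx,w\rangle:=\sum_{j\in[K]}x_jw^{(j)}.
\]

\subsection{Multitype BGW trees}

An offspring distribution is a family $\bze=(\zi)_{i\in[K]}$ of probability measures on $\cW_K$. The $\bze$-BGW tree $\cT^{(i)}$ starts from a root of type $i$, and each vertex of type $j$ independently draws its word of children from $\zeta^{(j)}$. Thus $\cT^{(i)}$ equals a given finite tree $T$ with root type $i$ with probability
\[
P_{\bze}(T):=\prod_{u\in T}\zeta^{(e(u))}(w_u).
\]
We call a finite tree $T$ \emph{admissible} if $P_{\bze}(T)>0$. The generating functions of $\bze$ and its mean matrix $M=(m_{i,j})$ are given by
\[
\phii(\bb):=\sum_{w\in\cW_K}\zi(w)\,\bb^w,\qquad m_{i,j}:=\sum_{w\in\cW_K}\zi(w)\,w^{(j)}.
\]
The family $\bze$ is \emph{entire} if the series $\phii$ converge everywhere, and \emph{critical} if $M$ has finite entries and $\rho(M)=1$. It is \emph{irreducible} if, for any $i,j$, some power $M^p$ with $p\geq1$ has a positive $(i,j)$ entry.

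We need the Perron--Frobenius theorem in the following form \cite[Theorems 8.3.1 and 8.4.4]{HJ13}. If $M$ is a square matrix with nonnegative entries, then $M\bv=\rho(M)\bv$ for some nonzero $\bv\geq\bm{0}$. If $M$ is also irreducible, then $\ba^\top M=\rho(M)\ba^\top$ for some $\ba$ with positive coordinates.

\subsection{Conditioning a $K$-type tree}

\paragraph*{History and results}

Pénisson \cite{Pen16} used critical tiltings for trees in which the number of vertices of every type is prescribed. General linear constraints were then treated by Thévenin \cite{The23}. His existence proof uses the implicit function theorem to build a curve of tiltings issued from the origin, and then distinguishes three cases: the curve is unbounded, or has a degenerate point, or does neither. The second case requires assembling an eigenvector from the kernels of $K$ Jacobian matrices, and the third relies on the classification of one-dimensional manifolds. Uniqueness is deduced from the local limit theorem of \cite{Ste18}.

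Poudevigne and Thévenin \cite{PT25} later described the whole set of critical tiltings, by putting it in bijection with the boundary of a convex set. They allow far more general constraints than we do. However, their main theorem assumes irreducibility, and its uniqueness statement is among tiltings. Theorem \ref{thm:main} also asserts existence for reducible families, and uniqueness among all equivalent families.

Several of our ingredients come from earlier work. For positive irreducible systems of equations, it is classical that the dominant singularity is, under suitable assumptions, the place where the Jacobian has spectral radius $1$, see \cite{Drm97,BBY10}. Bendkowski, Bodini and Dovgal \cite[Section 3]{BBD17} locate this singularity, for strongly connected systems, by relaxing the equations to inequalities and maximizing the size variable. We use the same relaxation. Selecting a minimal solution of the inequalities is the Knaster--Tarski argument \cite{Tar55}; see \cite{EKL10} for least fixed points of positive systems that need not be irreducible. Lemma \ref{lem:tilt} is from \cite[Section 3]{The23}, and the computation closing Section \ref{sec:uniqueness} is a relative entropy form of the concavity argument in \cite[Section 4.1]{PT25}. No statement from these papers is used without proof.

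\paragraph*{General conditionings}

Let $\Gamma$ be a real $L\times K$ matrix and $\bg\in\R^L$. We write $\cT^{(i)}_{\Gamma,\bg}$ for $\cT^{(i)}$ conditioned to be a finite tree with $\Gamma\bN(\cT^{(i)})=\bg$, whenever this event has positive probability.

\begin{definition}[\cite{The23}]
Two offspring distributions $\bze$ and $\tbze$ are $\Gamma$-equivalent if $\zi$ and $\tzi$ have the same support for each $i$, and each of the conditioned trees $\cT^{(i)}_{\Gamma,\bg}$ has the same law under $\bze$ as under $\tbze$.
\end{definition}

Two nonzero finite measures agree after normalization exactly when they are proportional. Hence, for families with the same supports, $\Gamma$-equivalence means that
\begin{equation}
\label{eq:ratio}
\text{for admissible $T$, }\ \frac{P_{\tbze}(T)}{P_{\bze}(T)}\ \text{ depends only on the root type and on }\Gamma\bN(T).
\end{equation}

Here are the assumptions of \cite{The23}.
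\begin{itemize}[leftmargin=4em]
\item[\textbf{(A.1)}] The family $\bze$ is entire.
\item[\textbf{(A.2)}] Every type can be childless: $\zi(\emptyset)>0$ for $i\in[K]$.
\item[\textbf{(A.3)}] There is $R>0$ such that $b_i\,\frac{\partial\phii}{\partial b_i}(\bb)\geq\phii(\bb)$ whenever $i\in[K]$, $\bb\in\R_+^K$ and $b_i\geq R$.
\item[\textbf{(B)}] The space $(\Ker\Gamma)^\perp$ contains a vector $\ga\in(\N^*)^K$ with a coordinate equal to $1$.
\end{itemize}

\begin{theorem}[Thévenin \cite{The23}]
\label{thm:main}
Under {\rm(A.1)--(A.3)} and {\rm(B)}, some critical offspring distribution is $\Gamma$-equivalent to $\bze$. If in addition $\bze$ is irreducible and $\rk(\Gamma)=1$, there is exactly one such distribution.
\end{theorem}

We fix $\ga$ as in (B) from now on. Assumption (A.3) will only serve through the following consequence.
\begin{itemize}[leftmargin=4em]
\item[\textbf{(A.3$'$)}] For each $i\in[K]$, the support of $\zi$ contains a word $w$ with $w^{(i)}\geq2$.
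\end{itemize}
Indeed, if this failed for some $i$, then (A.2) would give, for all $\bb\in(0,\infty)^K$,
\[
b_i\frac{\partial\phii}{\partial b_i}(\bb)=\sum_w w^{(i)}\zi(w)\,\bb^w\leq\phii(\bb)-\zi(\emptyset)<\phii(\bb).
\]

\paragraph{Overview of the paper}
Section \ref{sec:tiltings} introduces the tiltings. Existence is proved in Section \ref{sec:existence} and uniqueness in Section \ref{sec:uniqueness}. Section \ref{sec:questions} comments on the assumptions.

\section{Exponential tiltings}
\label{sec:tiltings}

Let $\bze$ be entire. Its \emph{tilting} by $\bb\in(0,\infty)^K$ is the offspring distribution $\tbze$ below, whose mean matrix we denote by $\tilde M=(\tilde m_{i,j})$:
\begin{equation}
\label{eq:tilt}
\tzi(w):=\frac{\bb^w\,\zi(w)}{\phii(\bb)},\qquad
\tilde m_{i,j}=\frac{b_j}{\phii(\bb)}\,\frac{\partial\phii}{\partial b_j}(\bb).
\end{equation}
For $\beta>0$, consider the nondecreasing map from $[0,\infty)^K$ to itself given by
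\[
F_\beta(\bb):=\big(\beta^{\gamma_i}\phii(\bb)\big)_{i\in[K]}.
\]

\begin{lemma}
\label{lem:tilt}
If $\bb\in(0,\infty)^K$ satisfies $F_\beta(\bb)=\bb$ for some $\beta>0$, then the tilting of $\bze$ by $\bb$ is $\Gamma$-equivalent to $\bze$.
\end{lemma}

\begin{proof}
We have $\tzi(w)=\beta^{\gamma_i}b_i^{-1}\,\bb^w\zi(w)$, so the supports agree. Multiply this identity over the vertices of a finite tree $T$ with root type $j$. The factor $b_{e(u)}^{-1}$ of a non-root vertex $u$ cancels with a factor $b_{e(u)}$ of its parent, which leaves
\[
P_{\tbze}(T)=b_j^{-1}\beta^{\langle\ga,\bN(T)\rangle}P_{\bze}(T).
\]
As $\ga\in(\Ker\Gamma)^\perp$, the exponent is determined by $\Gamma\bN(T)$, and \eqref{eq:ratio} holds.
\end{proof}

\section{Existence of a critical tilting}
\label{sec:existence}

\subsection{The setting}

We relax the equation $F_\beta(\bb)=\bb$ to an inequality, and set
\[
S:=\big\{(\beta,\bb)\in[1,\infty)\times[0,\infty)^K:\ F_\beta(\bb)\leq\bb\big\}.
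\]

\begin{lemma}
\label{lem:compact}
The set $S$ is nonempty and compact, and its points have positive coordinates.
\end{lemma}

\begin{proof}
It contains $(1,\one)$ and is closed by (A.1). Let $\delta:=\min_i\zi(\emptyset)$, which is positive by (A.2). For $(\beta,\bb)\in S$, we have $b_i\geq\beta^{\gamma_i}\delta\geq\delta$ for all $i$. Therefore, with $w$ the word provided by (A.3$'$) for the type $i$,
\[
b_i\geq\phii(\bb)\geq\zi(w)\,\delta^{|w|-2}\,b_i^2.
\]
So each $b_i$ is bounded on $S$, and so is $\beta$, since $\beta^{\gamma_i}\leq b_i/\delta$.
\end{proof}

\subsection{Proof of existence}

\begin{proof}[Proof of the first part of Theorem \ref{thm:main}]
By Lemma \ref{lem:compact}, we may choose $(\beta,\bb)\in S$ so that
\begin{center}
\emph{$\beta$ is maximal and, for this value of $\beta$, the sum $b_1+\cdots+b_K$ is minimal.}
\end{center}
The vector $\bb':=F_\beta(\bb)$ satisfies $\bb'\leq\bb$, hence $F_\beta(\bb')\leq F_\beta(\bb)=\bb'$. So $(\beta,\bb')\in S$, and minimality forces $F_\beta(\bb)=\bb$. By Lemma \ref{lem:tilt}, the tilting of $\bze$ by $\bb$ is $\Gamma$-equivalent to $\bze$. It remains to see that $\rho(\tilde M)=1$.

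Given $\bv\in\R^K$, put $\bb(\varepsilon):=(b_i(1+\varepsilon v_i))_{i\in[K]}$, which has positive coordinates for small $|\varepsilon|$. By \eqref{eq:tilt} and the equalities $\beta^{\gamma_i}\phii(\bb)=b_i$, we have for each $i$, as $\varepsilon\to0$,
\begin{equation}
\label{eq:taylor}
F_\beta(\bb(\varepsilon))_i-\bb(\varepsilon)_i=\varepsilon\,b_i\,(\tilde M\bv-\bv)_i+o(\varepsilon).
\end{equation}

Suppose that $\rho(\tilde M)<1$. Then $\tilde M-I$ is invertible, and we can take $\bv$ with $\tilde M\bv-\bv=-\one$. For small $\varepsilon>0$, the quantity \eqref{eq:taylor} is negative for every $i$. These strict inequalities survive a small increase of $\beta$, which contradicts the maximality of $\beta$.

Suppose that $\rho(\tilde M)>1$. Take a nonzero $\bv\geq\bm{0}$ with $\tilde M\bv=\rho(\tilde M)\bv$, and $\varepsilon<0$ close to $0$, so that $\bb(\varepsilon)\leq\bb$ and $\bb(\varepsilon)\neq\bb$. If $v_i>0$, then \eqref{eq:taylor} is negative. If $v_i=0$, then monotonicity gives $F_\beta(\bb(\varepsilon))_i\leq F_\beta(\bb)_i=b_i=\bb(\varepsilon)_i$. Thus $(\beta,\bb(\varepsilon))\in S$, which contradicts the minimality of $b_1+\cdots+b_K$.
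\end{proof}

\section{Uniqueness of the critical distribution}
\label{sec:uniqueness}

In this section $\rk(\Gamma)=1$, so that $\Ker\Gamma=\ga^\perp$. Knowing $\Gamma\bN(T)$ is then the same as knowing $\langle\ga,\bN(T)\rangle$, which we call the \emph{size} of $T$. We first show that every equivalent family is a tilting.

\begin{lemma}
\label{lem:converse}
Let $\bze$ be irreducible and satisfy {\rm(A.2)} and {\rm(A.3$'$)}, and let $\tbze$ be $\Gamma$-equivalent to $\bze$. There exist $c\in\R$ and $\bx\in\R^K$ such that, whenever $\zi(w)>0$,
\begin{equation}
\label{eq:affine}
\ell_i(w):=\log\frac{\tzi(w)}{\zi(w)}=x_i-\langle\bx,w\rangle+c\,\langle\ga,w\rangle.
\end{equation}
\end{lemma}

\begin{proof}
Set $x_i:=\ell_i(\emptyset)$. When $\zi(w)>0$, the \emph{move} $(i,w)$ consists in giving to a leaf of type $i$ children with types $w$, themselves leaves. By (A.2), it preserves admissibility. It adds $\langle\ga,w\rangle$ to the size of the tree, and it adds
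\[
d(i,w):=\ell_i(w)-x_i+\langle\bx,w\rangle
\]
to $\log(P_{\tbze}(T)/P_{\bze}(T))$.

For any $n$, some admissible tree has at least $n$ leaves of each type. Indeed, starting from a single vertex of type $1$ and repeating the move given by (A.3$'$), we get at least $nK$ leaves. By irreducibility, further moves turn each of them into a subtree having a leaf of any type we wish.

By (A.3$'$), we can fix a move $(j,w')$ with $\langle\ga,w'\rangle>0$. Let $(i,w)$ be any move, and take a tree as above with $n$ large. We extend it in two ways: by applying $(i,w)$ at $\langle\ga,w'\rangle$ distinct leaves, or by applying $(j,w')$ at $\langle\ga,w\rangle$ distinct leaves. The two resulting trees have the same root type and the same size, so \eqref{eq:ratio} yields
\[
\langle\ga,w'\rangle\,d(i,w)=\langle\ga,w\rangle\,d(j,w').
\]
This is \eqref{eq:affine}, with $c:=d(j,w')/\langle\ga,w'\rangle$.
\end{proof}

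\begin{proof}[End of the proof of Theorem \ref{thm:main}]
Consider two critical families that are $\Gamma$-equivalent to the given one, and rename them $\bze$ and $\tbze$. They are $\Gamma$-equivalent to each other. They are also irreducible and satisfy (A.2) and (A.3$'$), as these properties only involve the supports. Hence \eqref{eq:affine} holds. Exchanging the two families changes the signs of $c$ and $\bx$, so we may assume that $c\geq0$.

Let $M$ be the mean matrix of $\bze$, and let $\ba$ have positive coordinates and satisfy $\ba^\top M=\ba^\top$. Below, $w$ ranges over the support of $\zi$, and the sums converge absolutely because $M$ is finite. By \eqref{eq:affine},
\[
\sum_{i}a_i\sum_w\zi(w)\,\ell_i(w)=\ba^\top(\bx-M\bx+cM\ga)=c\,\langle\ba,\ga\rangle\geq0.
\]
Since $\sum_w\zi(w)e^{\ell_i(w)}=\sum_w\tzi(w)=1$, it follows that
\[
\sum_{i}a_i\sum_w\zi(w)\big(e^{\ell_i(w)}-1-\ell_i(w)\big)\leq0.
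\]
But $e^t-1-t>0$ for all $t\neq0$. So every $\ell_i(w)$ vanishes, that is, $\tbze=\bze$.
\end{proof}

\section{Remarks and open questions}
\label{sec:questions}

We end with what the proof says about the questions on the assumptions raised in \cite[Section 6]{The23}.

\begin{enumerate}[label=(\textbf{\arabic*})]
\item The proofs above apply unchanged if (A.3) is replaced by (A.3$'$), and (B) by the existence of a nonzero $\ga\in\N^K\cap(\Ker\Gamma)^\perp$. (Recall that our conditioning includes the finiteness of the tree.) For irreducible families, existence results without (A.3) and (B) already appear in \cite{PT25}.

\item Assumption (A.3$'$) cannot simply be dropped. If $K=1$ and a vertex has $0$ or $1$ child with probability $1/2$ each, then (A.1) and (A.2) hold, but every distribution with the same support has mean less than $1$.

\item Our uniqueness argument does not use (A.1). The existence argument needs it to perturb the extremal point without leaving the domain of convergence of the $\phii$. We leave open the question of which non-entire families are equivalent to a critical one; see \cite{PT25} for an example of what can go wrong.
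\end{enumerate}

\end{document}
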